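\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\RG}{R\Gamma}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\id}{\operatorname{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
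\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}

\title{Characterization of regularity by the Cartier operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the converse of Cartier's theorem for arbitrary noetherian rings of characteristic $p$: such a ring is regular as soon as its inverse Cartier operator is injective.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a commutative $\Fp$-algebra and $\Omega^*_A$ its de Rham complex over $\Fp$. The inverse Cartier operator is the homomorphism of graded rings
\[ C^{-1}\colon \Omega^*_A\longrightarrow H^*(\Omega^*_A),\qquad a\longmapsto a^p,\quad da\longmapsto a^{p-1}da . \]
It goes back to Cartier \cite{Ca} that this map is bijective for smooth algebras. Popescu's theorem \cite{Po} extends the result to regular rings, and Bhatt, Lurie and Mathew gave a direct proof of this extension \cite[Theorem 9.5.6]{BLM}:

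\begin{theorem*}
If $A$ is a regular noetherian $\Fp$-algebra, then $C^{-1}$ is an isomorphism.
\end{theorem*}

Two other basic properties of regular rings are known to characterize them, with no finiteness assumption beyond the noetherian one. The first characterization is due to Kunz \cite{Ku}, and the second comes from the homology theory of Andr\'e and Quillen \cite{An,Qu} (see also \cite[\S9.5]{BLM}):

\begin{theorem*}
Let $A$ be a noetherian $\Fp$-algebra.
\begin{enumerate}
\item[(i)] $A$ is regular if and only if its Frobenius endomorphism is flat.
\item[(ii)] $A$ is regular if and only if its cotangent complex over $\Fp$ is a flat module placed in degree $0$.
\end{enumerate}
\end{theorem*}

Whether the Cartier isomorphism also characterizes regular rings has, to our knowledge, remained open. The closest results concern the \emph{Cartier smooth} algebras of Kelly and Morrow \cite{KM}, which are required to have both a flat cotangent complex and a bijective $C^{-1}$. Bhatt and Mathew \cite{BM} extend this notion to mixed characteristic and show that for noetherian rings it amounts to regularity. In characteristic $p$, however, regularity already follows from the condition on the cotangent complex, so this says nothing about $C^{-1}$ alone. Some variants of the Cartier isomorphism do hold for singular rings: Blickle \cite{Bl} proves it for reflexive differentials on toric varieties, and Kawakami and Witaszek \cite{KW} use the injectivity of $C^{-1}$ on local cohomology, in a range of degrees, to define classes of mild singularities.

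We answer the question in Theorem~\ref{main}. Half of the Cartier isomorphism is enough:

\begin{theorem*}
A noetherian $\Fp$-algebra $A$ is regular if and only if $C^{-1}\colon\Omega^i_A\to H^i(\Omega^*_A)$ is injective for all $i\geq0$.
\end{theorem*}

Thus, for noetherian rings, the condition on the cotangent complex can be deleted from the definition of Cartier smoothness. For non-noetherian rings it cannot (Examples~\ref{examples}). We also obtain the converse of the comparison theorem of \cite{BLM}: the classical and the saturated de Rham--Witt complexes of a noetherian ring agree only if the ring is regular (Corollary~\ref{witt}).

For varieties over a perfect field, and more generally for rings with finite Frobenius, the theorem follows from a short computation with forms of top degree, which may be familiar to experts. The general case presents two difficulties. There need not be a top degree, since $\Omega^1_A$ need not be finitely generated. Moreover, the injectivity of $C^{-1}$ in a given degree does not pass to the completion. In degree $0$ it says that $A$ is reduced, and a noetherian local domain can have nilpotents in its completion \cite[Appendix]{Na}.

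We therefore replace $\Omega^i_A$ by the derived exterior powers $L\Omega^i_A$ of the cotangent complex, whose local cohomology is unchanged by completion. One may assume that $A$ is local and regular away from the closed point, but the singular locus of $\widehat A$ can still have dimension $e>0$. At a generic point of this locus there is a nonzero class in the first Andr\'e--Quillen homology module. From its $e$-th divided power we construct an element of $H_e(L\Omega^N_{\widehat A})$, for a suitable $N$, which is killed by the derived inverse Cartier operator. Local cohomology lowers its homological degree by $e$, and the result is a differential form on $A$ itself.

Section~\ref{DF} fixes the notation and collects what we need on derivations of complete local rings. Section~\ref{DC} introduces the derived operator and studies its behaviour under completion. In Section~\ref{IS} we construct elements of its kernel for complete isolated singularities with arbitrary residue field. The main theorem, its applications and some examples are in Section~\ref{R}.

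\section{Differential forms}\label{DF}

Rings are commutative $\Fp$-algebras, and regular rings are noetherian. Derivations, differentials and the cotangent complex $\LL_A$ are taken over $\Fp$ unless another base is shown. We write $F_*$ for restriction of scalars along Frobenius. Objects of derived categories are indexed homologically, and their tensor products are derived.

\begin{definition}\label{notation}
For a ring $A$ we consider the $A$-modules
\[ B^i_A=F_*(d\Omega^{i-1}_A),\qquad G^i_A=F_*(\Omega^i_A/d\Omega_A^{i-1}), \]
and we denote by $\gamma\colon\Omega^i_A\to G^i_A$ the $A$-linear map obtained from $C^{-1}$ and the inclusion of $H^i(\Omega^*_A)$ in $G^i_A$. It has the same kernel as $C^{-1}$, and its formation commutes with localization.

A noetherian local ring $(A,\mm)$ is an \emph{isolated singularity} if it is not regular and $A_\pp$ is regular for every prime $\pp\neq\mm$.
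\end{definition}

\begin{remark}\label{facts}
We will use the following properties of the cotangent complex \cite{An,Il}.
\begin{enumerate}
\item[(i)] If $A$ is regular, then $\LL_A\simeq\Omega^1_A$ is a flat module.
\item[(ii)] If $(A,\mm,k)$ is noetherian and local, then $\LL_A\otimes_Ak\simeq\LL_{\widehat A}\otimes_{\widehat A}k$.
\item[(iii)] If $A=P/I$ with $(P,\nn,k)$ regular local and $I\subset\nn^2$, the Jacobi--Zariski sequence gives natural isomorphisms
\[ H_0(\LL_A\otimes_Ak)=\Omega^1_P\otimes_Pk,\qquad H_1(\LL_A\otimes_Ak)=I/\nn I . \]
In particular, the second module vanishes only if $A$ is regular.
\item[(iv)] Derived exterior powers commute with base change. For any ring $D$, the d\'ecalage isomorphism $L\Lambda^j_D(D[1])\simeq D[j]$ of \cite[I.4.3.2.1]{Il} gives
\[ L\Lambda^N_D(D^n\oplus D[1])\simeq\bigoplus_{j=0}^N\Lambda^{N-j}(D^n)[j] . \]
For $N=n+e$, the summand in degree $e$ is $D[e]$.
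\end{enumerate}
\end{remark}

\begin{remark}\label{nagata}
We also need two classical facts on a power series ring $Q=k[[X_1,\dots,X_m]]$ over an arbitrary field of characteristic $p$.
\begin{enumerate}
\item[(i)] (Nagata's Jacobian criterion, \cite[Theorem 30.10]{Ma}.) For every prime $\pp$ of $Q$, the linear forms on $\pp Q_\pp/\pp^2Q_\pp$ induced by the derivations $Q\to Q$ span the dual of this vector space.
\item[(ii)] (\cite[More on Algebra, Section ``Field extensions, revisited'']{St}.) Let $k_\lambda$ run over the fields with $k^p\subset k_\lambda\subset k$ and $[k:k_\lambda]<\infty$, and put $Q_\lambda=k_\lambda[[X_1^p,\dots,X_m^p]]$, so that $Q$ is finite over $Q_\lambda$. If $\kappa$ is a finite field extension of $\Frac Q$, then every nonzero element of $\Omega^1_\kappa$ has nonzero image in $\Omega^1_{\kappa|Q_\lambda}$ for some $\lambda$.
\end{enumerate}
\end{remark}

\begin{lemma}\label{separation}
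Let $R$ be a complete noetherian local ring, $\qq$ a prime ideal, $D=R/\qq$ and $\kappa=\Frac D$. Let
\[ \iota\colon\kappa^n\oplus\kappa[1]\longrightarrow\LL_R\otimes_R\kappa \]
be a morphism in the derived category of $\kappa$ which is injective on homology. Then there is a morphism $u\colon\LL_R\otimes_RD\to D^n\oplus D[1]$ such that $(u\otimes_D\kappa)\circ\iota$ is an isomorphism.
\end{lemma}

\begin{proof}
Write $R=Q/J$ with $Q$ a power series ring over a field, and let $\pp\subset Q$ be the preimage of $\qq$.

We first show that for every nonzero $v\in\Omega^1_Q\otimes_Q\kappa$ some derivation $Q\to D$ does not vanish on $v$. If $v$ maps to zero in $\Omega^1_\kappa$, then it comes from $\pp Q_\pp/\pp^2Q_\pp$, and we apply Remark~\ref{nagata}(i). Otherwise we use that $D$ is a finite extension of a power series ring over a field. By Remark~\ref{nagata}(ii) there is a subring $D'$, over which $D$ is finite, such that $v$ has nonzero image in $\Omega^1_{D|D'}\otimes_D\kappa$. As $\Omega^1_{D|D'}$ is a finite $D$-module, some linear form $\Omega^1_{D|D'}\to D$ does not vanish on this image.

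Consequently the derivations $Q\to D$ span the dual of any finite dimensional subspace of $\Omega^1_Q\otimes_Q\kappa$. Let $v_1,\dots,v_n\in\Omega^1_R\otimes_R\kappa$ be the independent elements given by $H_0(\iota)$. Consider the subspace spanned by liftings of the $v_j$ and by the differentials of a finite set of generators of $J$. After clearing denominators we obtain derivations $\delta_1,\dots,\delta_n\colon Q\to D$ which kill these generators and satisfy $\det(\delta_i(v_j))\neq0$. They factor through $R$, and so they define a morphism $\LL_R\otimes_RD\to D^n$.

Next, the canonical morphism $\LL_R\to\LL_{R|Q}\to J/J^2[1]$ induces an injection of $H_1(\LL_R\otimes_R\kappa)$ into the vector space $J\otimes_Q\kappa$, because $H_1(\LL_Q\otimes_Q\kappa)=0$. Since $J$ is finitely generated, some linear map $J/J^2\to D$ is nonzero on the image of $H_1(\iota)$. This defines a morphism $\LL_R\otimes_RD\to D[1]$. If $u$ has these two components, then $(u\otimes_D\kappa)\circ\iota$ is bijective on homology.
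\end{proof}

\section{The derived Cartier operator}\label{DC}

Derived functors of cycles and boundaries of the de Rham complex are used in \cite[\S2.1]{KM}. The action of $\gamma$ on local cohomology is studied, for reflexive forms on varieties, in \cite{KW}. We will combine the two constructions.

\begin{definition}\label{derived}
Let $T$ be one of the functors $\Omega^i$, $B^i$, $G^i$. For a ring $A$ with a simplicial resolution $P_\bullet\to A$ by polynomial $\Fp$-algebras, the simplicial $P_\bullet$-module $T_{P_\bullet}$ defines an object $LT_A$ of the derived category of $A$. It is functorial in $A$ and has an augmentation $LT_A\to T_A$. The definition extends to simplicial rings, and it then commutes with geometric realizations.

We have $L\Omega^i_A=L\Lambda^i_A\LL_A$ and $H_0(L\Omega^i_A)=\Omega^i_A$. Since $G^i$ is the cokernel of $F_*\Omega^{i-1}\to F_*\Omega^i$, we also have $H_0(LG^i_A)=G^i_A$. The definitions and the Cartier isomorphism for polynomial rings give natural distinguished triangles
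\begin{gather}
LB^i_A\longrightarrow F_*L\Omega^i_A\longrightarrow LG^i_A\longrightarrow\ ,\label{T1}\\
L\Omega^i_A\overset{\gamma}{\longrightarrow}LG^i_A\overset{d}{\longrightarrow}LB^{i+1}_A\longrightarrow\ .\label{T2}
\end{gather}
\end{definition}

For an ideal $\aaa$ of a noetherian ring, $\RG_\aaa$ denotes the tensor product with the stable Koszul complex on generators of $\aaa$. Recall that $\RG_{\aaa+\mathfrak b}=\RG_\aaa\RG_{\mathfrak b}$, and that $\RG_\aaa X\simeq X$ when the homology of $X$ is supported in $V(\aaa)$.

\begin{lemma}\label{basic}
Let $A$ be a noetherian ring and $T$ one of $\Omega^i$, $B^i$, $G^i$.
\begin{enumerate}
\item[(i)] $(LT_A)_\pp\simeq LT_{A_\pp}$ for every prime $\pp$.
\item[(ii)] If $A$ is regular, then $LT_A\simeq T_A$.
\item[(iii)] If $(A,\mm,k)$ is local, then $\RG_\mm LT_A\simeq\RG_\mm LT_{\widehat A}$.
\item[(iv)] If $(A,\mm)$ is an isolated singularity, then
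\[ H_0(\RG_\mm LT_A)=H^0_\mm(H_0(LT_A)),\qquad H_j(\RG_\mm LT_A)=H_j(LT_A)\quad\text{for }j\geq1 . \]
\end{enumerate}
\end{lemma}

\begin{proof}
For $T=\Omega^i$, (i) is standard and (ii) follows from Remark~\ref{facts}(i). By Remark~\ref{facts}(ii) and base change, the cone $X$ of $L\Omega^i_A\to L\Omega^i_{\widehat A}$ satisfies $X\otimes_Ak=0$. Then $X\otimes_AM=0$ for every module $M$ supported at $\mm$. The complex $\RG_\mm A$ is bounded and its homology is supported at $\mm$, so $\RG_\mm X=0$. This is (iii) for $T=\Omega^i$.

Localization and $\RG_\mm$ commute with $F_*$. Starting from $B^0=0$ and using \eqref{T1} and \eqref{T2} alternately, we deduce (i) and (iii) for $G^0,B^1,G^1,B^2,\dots$. The same induction proves (ii), since by the Cartier isomorphism the underived versions of \eqref{T1} and \eqref{T2} are short exact sequences when $A$ is regular.

In the situation of (iv), the homology of $\tau_{\geq1}LT_A$ is supported at $\mm$, by (i) and (ii). So we have a distinguished triangle
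\[ \tau_{\geq1}LT_A\longrightarrow\RG_\mm LT_A\longrightarrow\RG_\mm H_0(LT_A)\longrightarrow\ , \]
whose first term lies in degrees $\geq1$ and whose third term lies in degrees $\leq0$.
\end{proof}

The next proposition describes what the injectivity of $C^{-1}$ for a local ring implies for its completion.

\begin{proposition}\label{transfer}
Let $A$ be an isolated singularity such that $\gamma\colon\Omega^N_A\to G^N_A$ is injective. Let $(R,\mm)$ be its completion, $\Sigma\subset\Spec R$ the closed set of singular points, and $e=\dim\Sigma$. Choose an ideal $\aaa=(y_1,\dots,y_e)$ of $R$ with $\Sigma\cap V(\aaa)=\{\mm\}$. Let $\xi\in H_e(L\Omega^N_R)$ satisfy $\gamma(\xi)=0$. Then the map
\[ H^e_\aaa(R)\longrightarrow H_0(\RG_\aaa L\Omega^N_R) \]
induced by $\xi\colon R[e]\to L\Omega^N_R$ is zero. In particular, if $e=0$, then $\gamma\colon\Omega^N_R\to G^N_R$ is injective.
\end{proposition}

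\begin{proof}
We use $\mm$ also for the maximal ideal of $A$. By Lemma~\ref{basic}(iii) and (iv), the map
\begin{equation}\label{inj}
\gamma\colon H_0(\RG_\mm L\Omega^N_R)\longrightarrow H_0(\RG_\mm LG^N_R)
\end{equation}
is identified with $H^0_\mm(\Omega^N_A)\to H^0_\mm(G^N_A)$. Hence it is injective.

Put $\Phi=\tau_{\geq0}\big(LB^{N+1}_R[-1]\big)$. The triangle \eqref{T2} gives a morphism $\partial\colon\Phi\to L\Omega^N_R$ with $\gamma\partial=0$. Since $\gamma(\xi)=0$ and $e\geq0$, the morphism $\xi$ factors through $\partial$. By the injectivity of \eqref{inj} we have $H_0(\RG_\mm\partial)=0$.

By Lemma~\ref{basic}(i) and (ii), the homology of $\Phi$ is supported in $\Sigma$. Therefore $\RG_\mm\Phi\to\RG_\aaa\Phi$ is an isomorphism, and $\RG_\aaa\partial$ is the composition
\[ \RG_\aaa\Phi\simeq\RG_\mm\Phi\xrightarrow{\ \RG_\mm\partial\ }\RG_\mm L\Omega^N_R\longrightarrow\RG_\aaa L\Omega^N_R . \]
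It follows that $H_0(\RG_\aaa\partial)=0$, and so $H_0(\RG_\aaa\xi)=0$. When $e=0$ we have $\aaa=0$, and this says that $\xi=0$.
\end{proof}

\section{Isolated singularities}\label{IS}

In this section $S$ is a complete isolated singularity with residue field $\kappa$. We write $S=P/I$, where $P=\kappa[[x_1,\dots,x_m]]$ has maximal ideal $\nn$ and $0\neq I\subset\nn^2$. We fix a $p$-basis $(t_j)_{j\in\Gamma}$ of $\kappa$, which may be infinite.

Our first aim is to arrange that the differentials of the equations of $S$ involve only finitely many of the $dt_j$. We use the Newton iteration familiar from the algebraization of isolated singularities \cite{Ar,El}. Since $S$ need not be smooth over $\kappa$ away from the closed point, we have to allow automorphisms of $P$ which move the coefficient field.

\begin{lemma}\label{newton}
Let $f=(f_1,\dots,f_r)$ be a row of generators of $I$, and $\rho$ an $r\times s$ matrix whose columns generate the relations among them. There is an integer $M$ with the following property. If $f'\rho'=0$, where $f'\equiv f$ and $\rho'\equiv\rho$ modulo $\nn^M$, then some ring automorphism of $P$ carries the ideal $(f')$ onto $I$.
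\end{lemma}

\begin{proof}
The map $\Der(P)\to\Hom_P(I,S)$ has cokernel of finite length. Indeed, if $I\subset\pp\neq\nn$, then $I_\pp$ is generated by part of a regular system of parameters of $P_\pp$, and the map is surjective at $\pp$ by Remark~\ref{nagata}(i). Choose derivations $\delta_1,\dots,\delta_l$ which generate its image, and consider the complex of finite $P$-modules
\[ E=P^l\oplus\Mat_r(P)\overset{\alpha}{\longrightarrow}P^r\overset{\beta}{\longrightarrow}S^s,\qquad
\alpha(b,U)=\sum_ib_i\delta_i(f)+fU,\quad\beta(g)=g\rho . \]
As $\ker\beta/IP^r=\Hom_P(I,S)$, the module $\ker\beta/\im\alpha$ has finite length. By the Artin--Rees lemma there is $c\geq1$ such that, for all $a\geq c$,
\begin{equation}\label{AR}
\beta^{-1}(\nn^{a+c}S^s)\subset\ker\beta+\nn^aP^r,\qquad\ker\beta\cap\nn^aP^r\subset\alpha(\nn^{a-c}E).
\end{equation}
We take $M=2c+2$.

Suppose that $f'\rho'=0$, that $\rho'\equiv\rho$ modulo $\nn^{c+1}$, and that $g=f'-f$ lies in $\nn^aP^r$ with $a\geq M$. From $0=f\rho'+g\rho+g(\rho'-\rho)$ we get $\beta(g)\in\nn^{a+c+1}S^s$. By \eqref{AR},
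\[ g\equiv\delta(f)+fU\pmod{\nn^{a+1}} \]
for some $\delta\in\nn^{a-c}\Der(P)$ and $U\in\nn^{a-c}\Mat_r(P)$. The map $\id-\delta\colon P\to P/\nn^{2(a-c)}$ is a local ring homomorphism. Since $P$ is complete and formally smooth over $\Fp$ for the $\nn$-adic topology, this map lifts to an endomorphism $\varphi$ of $P$. It is an automorphism, being congruent to the identity modulo $\nn^2$. Put
\[ f''=\varphi(f')(1-U),\qquad\rho''=(1-U)^{-1}\varphi(\rho') . \]
Then $f''\rho''=0$ and $\rho''\equiv\rho$ modulo $\nn^{c+1}$. We have $2(a-c)\geq a+1$, and the entries of $\delta(g)$ and $gU$ lie in $\nn^{2a-c-1}\subset\nn^{a+1}$. Hence
\[ f''\equiv f+g-\delta(f)-fU\equiv f\pmod{\nn^{a+1}} . \]

We repeat this step indefinitely. The successive $\varphi$ and $1-U$ tend to the identity. In the limit we obtain an automorphism $\psi$ of $P$ and an invertible matrix $V$ such that $\psi(f')V=f$.
\end{proof}

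Let $H\subset P$ be the henselization of $\kappa[x_1,\dots,x_m]$ at the origin. For a finite subset $\Delta\subset\Gamma$, we list the elements $x_1,\dots,x_m$ and $t_j$ ($j\in\Delta$) as $z_1,\dots,z_n$, and we put
\[ \omega_\Delta=dz_1\wedge\dots\wedge dz_n . \]
The $dz_i$ are linearly independent in $\Omega^1_P\otimes_P\kappa=\nn/\nn^2\oplus\Omega^1_\kappa$. So the image of $\omega_\Delta$ in $\Omega^n_S$ is not zero, by Remark~\ref{facts}(iii). Since $H$ is ind-\'etale over $\kappa[x_1,\dots,x_m]$, it is generated by this ring and $H^p$. Therefore each $h\in H$ can be written, for all sufficiently large $\Delta$, as
\begin{equation}\label{expansion}
h=\sum_{\mu\in\{0,\dots,p-1\}^n}h_\mu^p\,z^\mu,\qquad h_\mu\in H .
\end{equation}
In particular $\omega_\Delta\wedge dh=0$ in $\Omega^{n+1}_P$ for such $\Delta$.

\begin{corollary}\label{algebraic}
The presentation $S=P/I$ can be chosen so that $I$ is generated by elements of $H$.
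\end{corollary}

\begin{proof}
By Artin's approximation theorem \cite[Theorem 1.10]{Ar}, the polynomial equations $f'\rho'=0$ have a solution in $H$ which is congruent to $(f,\rho)$ modulo $\nn^M$. Now apply Lemma~\ref{newton}.
\end{proof}

From now on we fix such a presentation, and $f$ denotes a single element of $H\cap I$ which is not in $\nn I$.

\begin{proposition}\label{degreezero}
The map $\gamma\colon\Omega^n_S\to G^n_S$ is not injective for some $n$.
\end{proposition}

\begin{proof}
Suppose that it is injective for all $n$. Let $\mathfrak b$ be the set of $h\in H$ such that $h\omega_\Delta=0$ in $\Omega^*_S$ for some finite $\Delta$, and hence for all larger ones. It is a proper ideal of $H$, and it contains $f$.

Let $h\in\mathfrak b$, and take $\Delta$ so large that $h\omega_\Delta=0$ and \eqref{expansion} holds. A form $b^pz^\nu\omega_\Delta$ is exact if some $\nu_i$ is not congruent to $-1$ modulo $p$. Multiplying the equation $h\omega_\Delta=0$ by $\prod_iz_i^{p-1-\mu_i}$, we find that $h_\mu^p(z_1\cdots z_n)^{p-1}\omega_\Delta$ is exact in $\Omega^n_S$. This says that $\gamma(h_\mu\omega_\Delta)=0$, so $h_\mu\in\mathfrak b$ for every $\mu$. Thus $\mathfrak b\subset\mathfrak b^p$. By Nakayama's lemma $\mathfrak b=0$, a contradiction.
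\end{proof}

In positive homological degree we need an element of the kernel which remains nonzero over the residue field.

\begin{proposition}\label{cycle}
There are an integer $n$ and a morphism $\iota\colon\kappa^n\oplus\kappa[1]\to\LL_S\otimes_S\kappa$, injective on homology, with the following property. For every $e\geq1$ there is a class $\zeta\in H_e(L\Omega^{n+e}_S)$ such that:
\begin{enumerate}
\item[(i)] $\gamma(\zeta)=0$ in $H_e(LG^{n+e}_S)$.
\item[(ii)] The image of $\zeta$ in $H_e(L\Omega^{n+e}_S\otimes_S\kappa)$ is the image under $L\Lambda^{n+e}\iota$ of a generator of the one dimensional space $H_e\big(L\Lambda^{n+e}(\kappa^n\oplus\kappa[1])\big)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $\Delta$ such that $\omega=\omega_\Delta=dz_1\wedge\dots\wedge dz_n$ satisfies $\omega\wedge df=0$ in $\Omega_P^{n+1}$. Put $N=n+e$ and $S'=P/(f)$. By Remark~\ref{facts}(iii) and the choice of $f$, the morphism $\LL_{S'}\otimes_{S'}\kappa\to\LL_S\otimes_S\kappa$ is injective on $H_0$ and $H_1$. So it suffices to construct $\iota$ and $\zeta$ for $S'$.

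We resolve $S'$ by the bar construction for $P\otimes_{\Fp[w]}\Fp$, where $w$ maps to $f\in P$ and to $0\in\Fp$. Its term of degree $q$ is $P_q=P[w_1,\dots,w_q]$. The faces $\partial_i\colon P_q\to P_{q-1}$, for $0\leq i\leq q$, are the $P$-algebra maps with
\[ \partial_i(w_j)=\begin{cases}w_j&\text{if }j\leq i,\\ w_{j-1}&\text{if }j>i,\end{cases} \]
where in $P_{q-1}$ we read $w_0=f$ and $w_q=0$. This is a resolution because $f$ is not a zero divisor. The rings $P_q$ are regular, so by Lemma~\ref{basic}(ii) the morphism $\gamma\colon L\Omega^N_{S'}\to LG^N_{S'}$ is represented by $\Omega^N_{P_\bullet}\to G^N_{P_\bullet}$.

Consider
\[ \zeta=\omega\wedge dw_1\wedge\dots\wedge dw_e\in\Omega^N_{P_e} . \]
The face $\partial_0$ kills $\zeta$ because $\omega\wedge df=0$. The faces $\partial_i$ with $0<i<e$ kill it because they identify $w_i$ and $w_{i+1}$, and $\partial_e$ kills it because $\partial_e(w_e)=0$. So $\zeta$ is a cycle. Now let
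\[ \eta=(z_1\cdots z_n\,w_1\cdots w_{e-1}\,w_{e+1})^{p-1}\,\omega\wedge dw_1\wedge\dots\wedge dw_e\in\Omega^N_{P_{e+1}} . \]
As before, $\partial_i\eta=0$ for $i<e$. We also have $\partial_{e+1}\eta=0$, since $\partial_{e+1}(w_{e+1})=0$. The remaining face is
\[ \partial_e\eta=(z_1\cdots z_n\,w_1\cdots w_e)^{p-1}\,\omega\wedge dw_1\wedge\dots\wedge dw_e , \]
and its class in $G^N_{P_e}$ is $\gamma(\zeta)$. Hence $\gamma(\zeta)$ is a boundary, which proves (i).

The complex $\LL_{S'}\otimes_{S'}\kappa$ is represented by the simplicial vector space $\Omega^1_{P_\bullet}\otimes_{P_\bullet}\kappa$. Since $f\in\nn^2$, the element $df$ vanishes there. So this simplicial space is the direct sum of the constant space $\Omega^1_P\otimes_P\kappa$ and the span of the $dw_j$, and the second summand is the simplicial model of $\kappa[1]$. Let $W_\bullet$ be the simplicial subspace spanned by the $dz_i$ and the $dw_j$, and let $\iota$ be its inclusion. Then $W_\bullet\simeq\kappa^n\oplus\kappa[1]$ and $\iota$ is injective on homology. The image of $\zeta$ spans the one dimensional space $\Lambda^NW_e$, and therefore it generates $H_e(\Lambda^NW_\bullet)$. This proves (ii).
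\end{proof}

\section{Regularity}\label{R}

\begin{theorem}\label{main}
For a noetherian $\Fp$-algebra $A$, the following are equivalent:
\begin{enumerate}
\item[(i)] $A$ is regular.
\item[(ii)] $A$ is Cartier smooth, that is, $\LL_A$ is a flat module in degree $0$ and $C^{-1}$ is bijective.
\item[(iii)] $C^{-1}\colon\Omega^i_A\to H^i(\Omega^*_A)$ is bijective for all $i\geq0$.
\item[(iv)] $C^{-1}\colon\Omega^i_A\to H^i(\Omega^*_A)$ is injective for all $i\geq0$.
\end{enumerate}
More precisely, the support of the $A$-module $\ker C^{-1}\subset\Omega^*_A$ is the singular locus of $A$.
\end{theorem}

\begin{proof}
The implication (i) $\Rightarrow$ (ii) was recalled in the introduction, and (ii) $\Rightarrow$ (iii) $\Rightarrow$ (iv) are trivial. The last assertion follows from the equivalence of (i) and (iv) by localization.

Suppose that (iv) holds and that $A$ is not regular. After localizing at a prime which is minimal among the singular ones, we may assume that $A$ is an isolated singularity. Let $(R,\mm)$, $\Sigma$, $e$ and $\aaa$ be as in Proposition~\ref{transfer}. The set $\Sigma$ is not empty, since $R=\widehat A$ is not regular.

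If $e=0$, then $R$ is a complete isolated singularity, and by Proposition~\ref{transfer} the map $\gamma$ is injective on $\Omega^N_R$ for all $N$. This contradicts Proposition~\ref{degreezero}.

Assume now that $e\geq1$. Choose $\qq\in\Sigma$ such that $D=R/\qq$ has dimension $e$, and put $\kappa=\Frac D$. The ring $R_\qq$ is an isolated singularity. Since it is excellent, so is its completion $S$. By Remark~\ref{facts}(ii) we have $\LL_R\otimes_R\kappa\simeq\LL_S\otimes_S\kappa$. Let $n$, $\iota$ and $\zeta$ be given by Proposition~\ref{cycle} for the ring $S$ and this value of $e$, and put $N=n+e$.

By Lemma~\ref{basic}(i), (iii) and (iv), the canonical maps
\[ H_e(L\Omega^N_R)_\qq\longrightarrow H_e(L\Omega^N_S),\qquad H_e(LG^N_R)_\qq\longrightarrow H_e(LG^N_S) \]
are isomorphisms. So there are $s\in R\setminus\qq$ and $\xi\in H_e(L\Omega^N_R)$ such that $\gamma(\xi)=0$ and $\xi$ maps to $s\zeta$.

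Lemma~\ref{separation} provides a morphism $u\colon\LL_R\otimes_RD\to D^n\oplus D[1]$ such that $(u\otimes_D\kappa)\circ\iota$ is an isomorphism. Let $\lambda$ be the composition
\[ L\Omega^N_R\longrightarrow L\Lambda^N_D(\LL_R\otimes_RD)\xrightarrow{\ L\Lambda^Nu\ }L\Lambda^N_D(D^n\oplus D[1])\longrightarrow D[e] , \]
where the last map is the projection given by Remark~\ref{facts}(iv). By Proposition~\ref{cycle}(ii), the element $b=\lambda(\xi)\in D$ has nonzero image in $\kappa$.

Apply $H_0(\RG_\aaa(-))$ to $\lambda\xi\colon R[e]\to D[e]$. We obtain the composition
\[ H^e_\aaa(R)\longrightarrow H^e_\aaa(D)\overset{b}{\longrightarrow}H^e_\aaa(D) , \]
which is zero by Proposition~\ref{transfer}. The first map is surjective, because $\aaa$ is generated by $e$ elements and so $H^e_\aaa$ is right exact. The second map is also surjective, because its cokernel is $H^e_\aaa(D/bD)$ and $\dim D/bD<e$. Hence $H^e_\aaa(D)=0$. But $\aaa D$ is primary to the maximal ideal of $D$, and $\dim D=e$. This contradicts Grothendieck's non-vanishing theorem.
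\end{proof}

\begin{corollary}\label{descent}
Let $A$ be a noetherian $\Fp$-algebra.
\begin{enumerate}
\item[(i)] Let $A\to A_j$ be a family of homomorphisms, where each $A_j$ is a regular ring or a valuation ring. If $\Omega^*_A\to\prod_j\Omega^*_{A_j}$ is injective, then $A$ is regular.
\item[(ii)] $A$ is regular if and only if it is reduced and $\Omega^i_A$ is torsion free for all $i$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) The map $C^{-1}$ is bijective for each $A_j$. For valuation rings this is a theorem of Gabber \cite[Corollary A.4]{KST}. By naturality $C^{-1}$ is injective for $A$, and Theorem~\ref{main} applies.

(ii) If $A$ is regular, the modules $\Omega^i_A$ are flat. For the converse, apply (i) to the residue fields at the minimal primes of $A$.
\end{proof}

Let $\mathcal W\Omega^*_A$ be the saturated de Rham--Witt complex of \cite{BLM}. The classical de Rham--Witt complex maps to it by homomorphisms $W_r\Omega^*_A\to\mathcal W_r\Omega^*_A$. For $r=1$ this is a homomorphism of differential graded algebras $\nu\colon\Omega^*_A\to\mathcal W_1\Omega^*_A$. The implication (i) $\Rightarrow$ (ii) below is proved in \cite[\S\S4.3--4.4]{BLM}.

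\begin{corollary}\label{witt}
For a noetherian $\Fp$-algebra $A$, the following are equivalent:
\begin{enumerate}
\item[(i)] $A$ is regular.
\item[(ii)] $W_r\Omega^*_A\to\mathcal W_r\Omega^*_A$ is an isomorphism for all $r\geq1$.
\item[(iii)] $\nu\colon\Omega^*_A\to\mathcal W_1\Omega^*_A$ is injective.
\end{enumerate}
\end{corollary}

\begin{proof}
Only (iii) $\Rightarrow$ (i) remains. Put $M=\mathcal W\Omega^*_A$ and $M_1=\mathcal W_1\Omega^*_A$. By \cite[\S2.7]{BLM}, the Frobenius $F$ of $M$ induces an isomorphism $M_1\to H^*(M/pM)$, and the projection $M/pM\to M_1$ is a quasi-isomorphism. Let $\theta\colon M_1\to H^*(M_1)$ be the resulting isomorphism of graded rings.

For $x\in M^0$ we can write $Fx=x^p+py$. Since $dF=pFd$ and $M$ has no $p$-torsion, we get $F(dx)=x^{p-1}dx+dy$. Therefore $\theta\circ\nu=H^*(\nu)\circ C^{-1}$. If $\nu$ is injective, then so is $C^{-1}$, and $A$ is regular by Theorem~\ref{main}.
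\end{proof}

We end by showing that the hypotheses of Theorem~\ref{main} cannot be weakened in the obvious ways.

\begin{examples}\label{examples}
(i) \emph{The noetherian hypothesis is needed for} (iii) $\Rightarrow$ (ii). Let $K$ be an imperfect field and $K'$ its perfect closure. Let $\mm$ be the ideal of $K'[t^{1/p^\infty}]$ generated by the positive powers of $t$, and let $A=K+\mm$. Every element of $\mm$ is the $p$-th power of an element of $\mm$, so $d\mm=0$. For $a\in\mm$ and $b\in A$ we then have $a\,db=d(ab)-b\,da=0$. Hence $\Omega^*_A=\Omega^*_K\oplus\mm$, with $\mm$ in degree $0$, and $C^{-1}$ is bijective. But $\Omega^1_A=\Omega^1_K$ is a nonzero torsion module over the domain $A$, so it is not flat.

(ii) \emph{Injectivity cannot be replaced by surjectivity.} Let $A=\Fp[x,y]/(xy)$. The forms $x^a\,dx$, $y^a\,dy$ ($a\geq0$) and $x\,dy$ are a basis of $\Omega^1_A$, and $\Omega^2_A$ is spanned by $d(x\,dy)$. So the de Rham cohomology is spanned by the classes of $1$, $x^{pa}$, $y^{pa}$, $x^{pa-1}dx$ and $y^{pa-1}dy$ for $a\geq1$. Thus $C^{-1}$ is surjective, although $A$ is not regular.

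(iii) \emph{No fixed finite range of degrees suffices for all rings.} Let $A$ be the local ring at the origin of the quadric $x_1y_1+\dots+x_my_m=0$ over $\Fp$, with $m\geq2$. It is a Cohen--Macaulay domain of dimension $2m-1$ and an isolated singularity. The complex $L\Omega^i_A$ is represented by finite free modules in degrees $0,\dots,i$, and its higher homology has finite length. For $i<2m-1$, the acyclicity lemma and the Auslander--Buchsbaum formula show that $\Omega^i_A$ has positive depth, and so it is torsion free. Comparing with the fraction field, we see that $C^{-1}$ is injective in all degrees $i<2m-1$.
\end{examples}

\end{document}
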